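\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, mathtools, hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\un}{\mathbf{n}}
\newcommand{\dg}{\mathbf{d}}
\newcommand{\Mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

\title[Prime factors and relations for rank differences]{Prime factors and algebraic relations for rank differences and the coefficients of mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The differences between the numbers of partitions in two residue classes of the rank, or of the $M_2$-rank, are coefficients of mock theta functions. We prove that for every mock theta function of weight $1/2$ with integer coefficients $a(n)$, the greatest prime factor of $a(n)$ tends to infinity with $|a(n)|$. We also determine all algebraic relations that can hold infinitely often between the coefficients of two such functions, at arbitrary pairs of indices. Each relation is linear and comes from an identity on arithmetic progressions, of the kind found by Dyson. The results on prime factors extend to weight $3/2$, and so to traces of singular moduli. The proofs combine the Galois action on principal parts with linear forms in logarithms.
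\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as a sum of positive integers, where the order of the summands is ignored. The number of partitions of $n$ is $p(n)$. For instance $p(4)=5$, because $4=3+1=2+2=2+1+1=1+1+1+1$. In order to explain Ramanujan's congruences for $p(n)$ modulo $5$ and $7$, Dyson defined the rank of a partition as its largest part less its number of parts. Write $N(r,c,n)$ for the number of partitions of $n$ whose rank is $r$ modulo $c$. Dyson's conjectures, proved by Atkin and Swinnerton-Dyer \cite{AS}, are linear identities on arithmetic progressions, such as
\[
N(0,5,5n+4)=N(1,5,5n+4)=N(2,5,5n+4).
\]

The $M_2$-rank of Berkovich and Garvan \cite{BG} is a similar statistic on partitions without repeated odd parts. One halves the largest part, rounds up, and subtracts the number of parts. For both statistics, the differences between residue classes are coefficients of mock theta functions. The oldest example is Ramanujan's third order function $f(q)$, whose coefficients are $N(0,2,n)-N(1,2,n)$. For the $M_2$-rank the connection is due to Bringmann, Ono, and Rhoades \cite{BOR}. Jennings-Shaffer \cite{JS} sharpened it and used it to determine the $M_2$-rank differences modulo $7$.

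Dissections and congruences describe these integers along arithmetic progressions. They leave two basic questions open. The first is how an individual coefficient factors. Could a rank difference equal infinitely many different powers of $2$? The second is whether identities like Dyson's are the only relations. Could two rank differences, taken at unrelated arguments, satisfy a polynomial equation infinitely often for some other reason?

For $p(n)$ the first question goes back to Erd\H{o}s and Ivi\'c \cite{EI}. Cilleruelo and Luca \cite{CL} showed that $p(n)$ has a prime factor of size at least $\log\log n$ for almost all $n$. Luca \cite{Luca} bounded the sum of the digits of $p(n)$ from below, again for almost all $n$. We know of no earlier result that gives large prime factors at every index, either for $p(n)$ or for a rank difference.

In this article we answer both questions for all mock theta functions of weight $1/2$ with integer coefficients. The starting point is a feature of the weights $1/2$ and $3/2$. In these weights the main term of a coefficient is an algebraic multiple of $e^{\pi\lambda\sqrt n}$, and the relative error is exponentially small. A coefficient with only small prime factors would therefore give a linear form in logarithms that is too close to zero.

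The method does not reach $p(n)$ itself. Its generating function has weight $-1/2$, and its main term contains the transcendental factor $1-6/(\pi\sqrt{24n-1})$.

\section{Statement of Results}

Throughout, $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $y=\operatorname{Im}\tau>0$, and $k\in\{\frac12,\frac32\}$. Following Zwegers \cite{Zw} and Zagier \cite{Za2}, a \emph{mock theta function} of weight $k$ is the holomorphic part $f=\sum a(n)q^n$ of a harmonic Maass form $F$, on a congruence subgroup, whose shadow is a linear combination of unary theta series. The shadow may be zero, so weakly holomorphic modular forms are included. We call $f$ \emph{integral} if $F(\tau+1)=F(\tau)$ and every $a(n)$ is an integer. The first condition can always be arranged by rescaling $\tau$.

We write $P(m)$ for the greatest prime factor of $m$, and $\rad(m)$ for the product of the primes dividing $m$.

\begin{theorem}\label{ThmPrimes}
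Let $\sum a(n)q^n$ be an integral mock theta function of weight $k$, and let $b\ge2$ be an integer. There is a constant $C$ with the following property. Suppose $n>C$. Suppose also that $|a(n)|>C$ if $k=\frac12$, and that $|a(n)|>n^C$ if $k=\frac32$. Then:
\begin{enumerate}
\item $\rad(a(n))>n^{1/401}$ and $P(a(n))>\frac{1}{600}\log n$;
\item $|a(n)|$ has more than $\log n/(7\log\log n)$ nonzero digits in base $b$;
\item if $|a(n)|$ is an $e$-th power, then $e\le C(\log n)^3$.
\end{enumerate}
\end{theorem}

In weight $\frac12$, then, only finitely many distinct coefficients are composed of primes from a given finite set. The next theorem is a converse to identities of Dyson's type.

\begin{theorem}\label{ThmCurves}
Let $\sum a(n)q^n$ and $\sum a'(n)q^n$ be integral mock theta functions of weight $\frac12$. Let $\mathcal C\subset\C^2$ be an irreducible algebraic curve that is not a horizontal or vertical line. Suppose $\mathcal C$ contains infinitely many distinct points $(a(n),a'(m))$. Then $\mathcal C$ is a line $X=\gamma Y+\gamma_0$ with $\gamma,\gamma_0\in\Q$. Furthermore, there are finitely many triples $(u,v,\mathcal P)$, with $u,v$ positive integers and $\mathcal P$ a residue class, such that:
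\begin{enumerate}
\item all but finitely many of the points are $(a(uj),a'(vj))$, with $j\in\mathcal P$, for one of the triples;
\item for each triple, $\sum_{j\in\mathcal P}\big(a(uj)-\gamma a'(vj)\big)q^j$ is a linear combination of unary theta series of weight $\frac12$.
\end{enumerate}
In particular, $a(uj)=\gamma a'(vj)$ holds identically on an arithmetic progression along which both sides tend to infinity in absolute value.
\end{theorem}

We shall see in Proposition \ref{PropDichotomy} that there is a periodic function $\lambda(n)\ge0$, with $\lambda(n)^2\in\Q$, such that
\[
\log(1+|a(n)|)=\pi\lambda(n)\sqrt n+O(\log n).
\]
This function controls the multiplicative relations among several coefficients.

\begin{theorem}\label{ThmMult}
Let $\sum a(n)q^n$ be an integral mock theta function of weight $k$, and let $s\ge2$. There is a constant $C$ with the following property. Suppose $n_1>C$ and $\lambda(n_1)>0$. For $2\le i\le s$, suppose that $0<n_i<n_1$, that $a(n_i)\ne0$, and that $\lambda(n_i)\sqrt{n_i}$ is not a nonzero rational multiple of $\lambda(n_1)\sqrt{n_1}$. Then no positive power of $a(n_1)$ lies in the multiplicative group generated by $a(n_2),\dots,a(n_s)$.
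\end{theorem}

For the $M_2$-rank the size conditions disappear once the modulus is at least $9$. Let $N_2(r,c,n)$ count the partitions of $n$ without repeated odd parts whose $M_2$-rank is $r$ modulo $c$.

\begin{theorem}\label{ThmRank}
Put $D(n)=N_2(r,c,n)-N_2(r',c,n)$. Then $\sum D(n)q^{8n-1}$ is an integral mock theta function of weight $\frac12$. If $c\ge9$ and $r\not\equiv\pm r'\pmod c$, then the following hold.
\begin{enumerate}
\item For every sufficiently large $n$ we have $\rad(D(n))>n^{1/401}$ and $P(D(n))>\frac1{600}\log n$.
\item An irreducible curve containing infinitely many points $(D(n),D(m))$ is a horizontal line, a vertical line, or the diagonal.
\item Fix $s$. If $n_1,\dots,n_s$ are sufficiently large and no product $(8n_i-1)(8n_j-1)$ with $i\ne j$ is a square, then $D(n_1),\dots,D(n_s)$ are multiplicatively independent.
\end{enumerate}
\end{theorem}

By Dragonette's asymptotic formula \cite{Dr}, Theorem \ref{ThmPrimes} also applies to all but finitely many coefficients of Ramanujan's $f(q)$. It applies as well to Zagier's traces of singular moduli $\mathbf t(d)\sim(-1)^de^{\pi\sqrt d}$, which are coefficients of a form of weight $\frac32$ \cite{Za1}. Thus $P(\mathbf t(d))\to\infty$ as $-d$ runs over the negative discriminants. Theorem \ref{ThmMult} shows that any $s$ traces attached to distinct, sufficiently large fundamental discriminants are multiplicatively independent.

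For individual singular moduli, the counterparts of Theorems \ref{ThmPrimes}, \ref{ThmCurves}, and \ref{ThmMult} are due to Herrero, Menares, and Rivera-Letelier \cite{HMR}, Andr\'e \cite{An}, and Pila and Tsimerman \cite{PT}, respectively. Those proofs use large Galois orbits, which rational integers do not have. Our use of Baker's theory is closer to its use for linear recurrences, and the argument for digits is that of Stewart \cite{St}. Asymptotic formulas for the $M_2$-rank were found by Mao \cite{Mao} and by Jennings-Shaffer and Reihill \cite{JSR}. We derive the small part of them that we need.

In Section 3 we study the Galois action on principal parts. In Section 4 we use it to show that, on suitable residue classes, the coefficients either are small or have a nonzero main term. In Section 5 we prove Theorems \ref{ThmPrimes}, \ref{ThmCurves}, and \ref{ThmMult}. Section 6 contains the proof of Theorem \ref{ThmRank}.

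\section{Harmonic Maass Forms and Their Principal Parts}

Let $\mathcal H_k$ be the space of smooth functions $F$ on the upper half plane with the following properties. For some $N$ divisible by $4$, which we call a level of $F$, the function transforms in weight $k$ under $\Gamma(N)$ with the theta multiplier. It is annihilated by the weight $k$ Laplacian and has at most linear exponential growth at the cusps. Finally, its shadow $\xi_kF$ is a linear combination of series
\begin{equation}\label{EqTheta}
\sum_{j\equiv r\ (\mathrm{mod}\ L)}j^{\frac32-k}q^{tj^2},\qquad t\in\Q_{>0}.
\end{equation}
We refer to \cite{BF} for the basic theory.

Let $f=\sum a(n)q^n$ be the holomorphic part of $F$. The \emph{principal part} of $F$ is $\pp(F)=\sum_{n<0}a(n)q^n$, and $F=\pp(F)+O(1)$ as $y\to\infty$. The function $F-f$ has Fourier modes only for $n\le0$, and it grows at most like a power of $1/y$ as $y\to0$.

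Let $\A$ be the ring of finite adeles. Let $\psi$ be the character of $\A$ that is trivial on $\widehat\Z$ and agrees with $e(x)$ on $\Q$. The double cover of $\SL(\Q)$ acts on $\mathcal H_k$ by the slash operator. This action extends by continuity to the metaplectic double cover $G$ of $\SL(\A)$; see \cite{Ge}. Let $K\subset G$ be the preimage of $\SL(\widehat\Z)$. We write $\un(x)$ for the canonical lift of $\Mat1x01$, and we fix lifts $\dg(t)$ of $\Mat t00{1/t}$. We use the following standard facts.
\begin{itemize}
\item Every $g\in G$ can be written as $\kappa\,\dg(t)\un(x)$ with $\kappa\in K$, $t\in\Q_{>0}$, and $x\in\A$.
\item For $t\in\Q_{>0}$ we have $F|\dg(t)=\pm t^kF(t^2\tau)$. The operator $\un(x)$ multiplies the $n$-th Fourier mode by $\psi(nx)$. Both operators commute with $\pp$.
\item Elements of $G$ supported at disjoint sets of primes commute.
\item A form of level $N$ has finitely many translates under $K$, all of level $N$. Elements of $K$ supported away from $N$ act on it by $\pm1$.
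\end{itemize}
We say that $F$ \emph{has no poles} if $\pp(F|g)=0$ for all $g\in G$. It suffices to check this for $g\in K$.

Let $\sigma\in\operatorname{Aut}(\C)$ raise roots of unity to the power $u\in\widehat\Z^\times$, and let $\sigma$ act on $q$-series through their coefficients. If $h$ is a weakly holomorphic form of integral weight, then so is $h^\sigma$, and
\[
\Big(h\Big|\Mat abcd\Big)^\sigma=h^\sigma\Big|\Mat a{ub}{u^{-1}c}d;
\]
see \cite[Chapter 6]{Sh1} and \cite{BN}. Apply this to products of two forms of weight $k$. We find that the same formula holds in weight $k$, up to a sign that does not depend on $h$. Hence for each $g\in G$ above $\Mat abcd$, there is a unique $g^\sigma\in G$ above $\Mat a{ub}{u^{-1}c}d$ such that
\[
(h|g)^\sigma=h^\sigma|g^\sigma
\]
for all weakly holomorphic $h$ of weight $k$. The map $g\mapsto g^\sigma$ is a homomorphism, and $\un(x)^\sigma=\un(ux)$.

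\begin{proposition}\label{PropGalois}
Suppose the holomorphic part of $F\in\mathcal H_k$ has rational coefficients. Then for all $g\in G$ the coefficients of $\pp(F|g)$ are algebraic, and $\pp(F|g)^\sigma=\pp(F|g^\sigma)$.
\end{proposition}

\begin{proof}
Choose a level $N$ of $F$ that is divisible by $8$, and by the integers $L$ and the numerators and denominators of the numbers $t$ occurring in the shadow. Let $p\equiv1\pmod N$ be prime. On forms of level $N$, consider the operator $H=p^{\frac32-k}T(p^2)-(p+1)$. By \cite{Sh2}, it replaces $a(n)$ by
\[
p^{\frac32-k}a(p^2n)+\Big(\frac np\Big)a(n)+p^{k-\frac12}a(n/p^2)-(p+1)a(n).
\]
It is defined by a double coset at $p$, and so it commutes with the action of $K$.

On shadows, $H$ acts by the same formula with $2-k$ in place of $k$. That formula annihilates \eqref{EqTheta}, because $p\equiv1\pmod L$ and $(\frac tp)=1$. Thus $HF$ is weakly holomorphic with rational coefficients. For $\kappa\in K$ it follows that
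\[
H\big(\pp(F|\kappa)^\sigma\big)=\pp(HF|\kappa)^\sigma=\pp(HF|\kappa^\sigma)=H\pp(F|\kappa^\sigma).
\]
The operator $H$ is injective on principal parts, since it multiplies the order of the pole by $p^2$. Therefore $\pp(F|\kappa)^\sigma=\pp(F|\kappa^\sigma)$. In particular $\pp(F|\kappa)$ has a finite orbit under $\operatorname{Aut}(\C)$, so its coefficients are algebraic. Both statements extend to $g=\kappa\,\dg(t)\un(x)$ by the explicit action of $\dg(t)$ and $\un(x)$ on $q$-series.
\end{proof}

\section{Coefficients in Arithmetic Progressions}

In this section $f=\sum a(n)q^n$ is an integral mock theta function with completion $F$. Let $E$ be the finite set of $m>0$ such that $q^{-m}$ occurs in $\pp(F|\kappa)$ for some $\kappa\in K$. Let $w\in G$ be the element with $F|w=\tau^{-k}F(-1/\tau)$. For $x\in\Q/\Z$ we define $\rho(x,\mu)$ by
\[
\pp\big(F|\un(x)w\big)=\sum_{\mu>0}\rho(x,\mu)q^{-\mu}.
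\]
Suppose $x=a/c$ with $c>0$ and $\kappa=\Mat abcd\in\SL(\Z)$. Then $x-1/\tau=\kappa(\tau/c^2-d/c)$. This shows that $\rho(x,\mu)$ is bounded, and that it vanishes unless $c^2\mu\in E$. Hence
\[
B_\mu(n)=\sum_{x\in\Q/\Z}\rho(x,\mu)e(-nx)
\]
is a finite sum. It is periodic in $n$, and its values are algebraic by Proposition \ref{PropGalois}. The exponents $\mu$ that occur accumulate only at $0$.

We begin with a standard application of the circle method; compare \cite{Dr,BO}.

\begin{proposition}\label{PropCircle}
For each $\mu_0>0$ there is a $\delta>0$ such that
\[
a(n)=\frac{i^k}{\sqrt2}\,n^{\frac{2k-3}4}\sum_{\mu\ge\mu_0}\mu^{\frac{1-2k}4}B_\mu(n)e^{4\pi\sqrt{\mu n}}+O\big(e^{(4\pi\sqrt{\mu_0}-\delta)\sqrt n}\big).
\]
If $F$ has no poles, then $|a(n)|\le n^{O(1)}$ for $n\ge2$.
\end{proposition}

\begin{proof}
For $n>0$, the coefficient $a(n)$ is the integral of $F(\tau)e(-n\tau)$ over a period of the line $y=1/n$. For each $x$ with denominator $c\le\sqrt n/2$, put $z=\tau-x$ and consider the Ford disc $\operatorname{Im}(-1/z)>c^2$. These discs are disjoint. On the part of the line outside them, every $\SL(\Z)$-translate of $\tau$ has imaginary part at most $4$, so $F=O(n^{k/2})$. On the chord inside the disc at $x$ we have
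\begin{equation}\label{EqLocal}
F(x+z)=(-1/z)^k\sum_\mu\rho(x,\mu)e(\mu/z)+O(y^{-k}).
\end{equation}

The endpoints of the chord are $z=\pm x_0+i/n$, where $x_0^2\ge3/(4nc^2)\ge3/n^2$. Extend the chord by the two vertical rays running down from its endpoints. On these rays $|z|\ge1/n$ and $\operatorname{Im}(-1/z)\le4c^2/3$, so $e(\mu/z)$ is bounded. The rays therefore contribute $O(n^{k-1})$. By Schl\"afli's formula, the integral of $(-1/z)^ke(\mu/z-nz)$ over the extended contour is
\[
2\pi i^k(n/\mu)^{\frac{k-1}2}I_{k-1}(4\pi\sqrt{\mu n}).
\]
There are $O(n)$ discs, so the errors so far are polynomial in $n$. Finally, we have
\[
I_{\pm1/2}(X)=\frac{e^X\mp e^{-X}}{\sqrt{2\pi X}},
\]
and the terms with $\mu<\mu_0$ are absorbed by the stated error.
\end{proof}

The powers of $\pi$ in front of the exponentials have cancelled, which is what we need in Section 5. However, the first $\mu$ with $B_\mu(n)\ne0$ might be arbitrarily small as $n$ varies, and then the main term would not be accurate enough. The next two propositions exclude this. The first is a case of the density of Kloosterman orbital integrals, a principle familiar from Jacquet's work on the relative trace formula.

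Let $G_p\subset G$ be the preimage of $\SL(\Q_p)$. Its \emph{big cell} is the set where the lower left entry is nonzero. Fix $m\in\Q^\times$. Let $V_p$ be the space of locally constant functions $\phi$ on $G_p$ that change sign under the kernel of the covering, satisfy $\phi(g\un(x))=\psi(-mx)\phi(g)$, and have compact support modulo $\un(\Q_p)$.

\begin{proposition}\label{PropPadic}
Let $\phi\in V_p$ and $\nu\in\Z_p$. Suppose that
\[
\int_{\Q_p}\phi(\un(x)g)\psi(-\nu x)\,dx=0
\]
for all $g$ in the big cell. Then for all sufficiently large $j$, the same integral taken over $p^{-j}\Z_p$ vanishes for every $g\in G_p$.
\end{proposition}

\begin{proof}
The first columns of the elements in the support of $\phi$ form a compact subset of $\Q_p^2\setminus\{0\}$. Put
\[
\phi_0(t)=\phi(\dg(t)),\qquad h(t)=\frac mt-\nu t,
\]
where the lifts $\dg(t)$ are taken in Kubota's coordinates \cite{Ge}. Then $\phi_0$ is locally constant with compact support in $\Q_p^\times$.

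Let $g$ lie above $\Mat abcd$ with $c\ne0$, and put $t=a+cx$. For $t\ne0$ we have
\[
\Mat1x01\Mat abcd=\Mat10{c/t}1\Mat t00{1/t}\Mat1{d/c-1/(ct)}01.
\]
The function $\phi$ is left invariant under an open subgroup. So if $|c|$ is small enough, then
\begin{equation}\label{EqPhase}
\phi(\un(x)g)\psi(-\nu x)=\omega\,\epsilon(c,t)\,\phi_0(t)\,\psi\big(h(t)/c\big).
\end{equation}
Here $\omega$ is a root of unity independent of $x$. The sign $\epsilon(c,t)$ comes from Kubota's cocycle. It is a product of Hilbert symbols and depends only on the square classes of $c$ and $t$.

Consider a compact open subset of $\Q_p^\times$ on which $h'\ne0$. There we have
\[
h(t+cx)/c=h(t)/c+h'(t)x+O(cx^2).
\]
Choose $j_0$ so that $\psi(h'(t)x)$ is nontrivial on $p^{-j_0}\Z_p$ for every $t$ in this set. For small $|c|$, the set then contributes zero to the integral of \eqref{EqPhase} over any coset of $p^{-j_0}\Z_p$.

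We claim that $\phi_0$ vanishes at the zeros of $h'$. If there are any, then $\nu\ne0$ and they are $\pm t_0$, with $t_0^2=-m/\nu$. Note that $h(-t_0)=-h(t_0)\ne0$ and
\[
h(t)=h(\pm t_0)-\nu(t\mp t_0)^2/t.
\]
Fix small balls about $\pm t_0$ on which $\phi_0$ and the square class of $t$ are constant. For small $|c|$, only these balls contribute to the integral of \eqref{EqPhase} over $\Q_p$. After the substitution $z=(t\mp t_0)\sqrt{\pm t_0/t}$, the hypothesis becomes
\[
\sum_\pm\epsilon(c,\pm t_0)\,\phi_0(\pm t_0)\,\mathcal G_\pm(c)\,\psi\big(\pm h(t_0)/c\big)=0,
\]
where $\mathcal G_\pm(c)$ is the integral of $\psi(\mp\nu z^2/(t_0c))$ over a ball about $0$. These Gauss integrals are nonzero for small $|c|$.

Now replace $c$ by $c/v$, where $v\in1+4p\Z_p$. Since $v$ is the square of a unit, this changes neither $\epsilon$ nor $\mathcal G_\pm$. On the other hand, $\psi(2h(t_0)v/c)$ is not constant in $v$ when $|c|$ is small. Both terms must therefore vanish, which proves the claim.

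Thus $h'\ne0$ on the support of $\phi_0$. So there are $j_0$ and $c_0$ such that the integral over $p^{-j}\Z_p$ vanishes whenever $j\ge j_0$ and $0<|c|\le c_0$. It also vanishes when $c=0$, since the integrand is then $\phi(g)\psi(h'(a)x)$. If $|c|>c_0$, then $x\mapsto\phi(\un(x)g)$ is supported in a single coset of $p^{-j}\Z_p$, for all $j$ beyond a bound independent of $g$. The integral over $p^{-j}\Z_p$ is then either zero or equal to the integral over $\Q_p$, which is also zero.
\end{proof}

The restriction of $F$ to the class $\nu$ modulo $M$ is
\[
F_{\nu,M}=\frac1M\sum_{x\in M^{-1}\Z/\Z}e(-\nu x)\,F|\un(x).
\]
We call the class \emph{tame} if $F_{\nu,M}$ has no poles. Subclasses of a tame class are tame. We call the class \emph{wild} if, for $n$ in the class,
\begin{equation}\label{EqWild}
a(n)=B\,n^{\frac{2k-3}4}e^{\pi\lambda\sqrt n}\big(1+O(e^{-\delta\sqrt n})\big),
\end{equation}
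where $B\ne0$ is algebraic, $\lambda,\delta>0$, and $\lambda^2\in\Q$. We put $\lambda(n)=\lambda$ on a wild class and $\lambda(n)=0$ on a tame class.

The Galois action has been used before to study coefficients on progressions, notably by Radu \cite{Ra} and by Ahlgren and Kim \cite{AK} for congruences. Here we apply it to the sums $B_\mu$.

\begin{proposition}\label{PropDichotomy}
There is an $M$ such that every class modulo $M$ is tame or wild. On a tame class $a(n)$ grows at most polynomially. If $k=\frac12$, the restriction of $f$ to a tame class is a linear combination of unary theta series, and so has bounded coefficients.
\end{proposition}

\begin{proof}
Let $S$ be the set of primes that divide a fixed level of $F$ or the numerator of an element of $E$. Put $\Q_S=\prod_{p\in S}\Q_p$ and $\Z_S=\prod_{p\in S}\Z_p$, and let $G_S\subset G$ be the preimage of $\SL(\Q_S)$. If $\rho(x,\mu)\ne0$, then $\mu$ is an $S$-unit exactly when the denominator of $x$ is one. So when $\mu$ is an $S$-unit, $B_\mu$ extends to a locally constant function on $\Z_S$.

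Suppose $\nu\in\Z_S$ and $B_\mu(\nu)=0$ for all $S$-units $\mu$. We show that $\nu$ lies in a tame class. For $g\in G_S$ with every component in the big cell, put
\[
\Phi(g)=\sum_{x\in\Q_S/\Z_S}\psi(-\nu x)\pp\big(F|\un(x)g\big).
\]
Each power of $q$ occurs in only finitely many terms. Let $w_S\in G_S$ lie above the $S$-component of $w$. The remaining component of $w$ acts on $F$ by a sign, so our assumption says that $\Phi(w_S)=0$.

By Proposition \ref{PropGalois} and the substitution $x\mapsto ux$, we have $\Phi(w_S^\sigma)=\Phi(w_S)^\sigma=0$. As $\sigma$ varies, this gives $\Phi(w_S\dg(t))=0$ for all $t\in\Z_S^\times$. Every element of $\Q_S^\times$ is the product of such a $t$ and a positive rational $S$-unit, and the latter only rescales the series. Hence $\Phi(w_S\dg(t))=0$ for all $t\in\Q_S^\times$. Multiplying on both sides by elements $\un(x)$, we conclude that $\Phi=0$.

For $m\in E$ and $g\in G_S$, let $W_m(g)$ be the coefficient of $q^{-m}$ in $\pp(F|g)$. If $g=\kappa\,\dg(t)\un(x)$ and $W_m(g)\ne0$, then $m\in t^2E$. So $W_m$ has compact support modulo $\un(\Q_S)$, and $W_m\in\bigotimes_{p\in S}V_p$.

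Since $\Phi=0$, the function $W_m$ is killed by the tensor product of the integral operators in Proposition \ref{PropPadic}. The kernel of a tensor product of linear maps is spanned by pure tensors having some factor in the corresponding kernel. By Proposition \ref{PropPadic}, the coefficient of $q^{-m}$ in $\pp(F_{\nu,M}|g)$ therefore vanishes for all $m\in E$ and $g\in G_S$, once $M$ is a high enough power of $\prod_{p\in S}p$. Any exponent that could occur in $\pp(F_{\nu,M}|g)$ is moved into $E$ by some $\dg(t)$ with $t$ an $S$-unit. Hence $F_{\nu,M}$ has no poles.

We have shown that each $\nu\in\Z_S$ has a neighborhood that is tame, or else a neighborhood on which some $B_{\mu_0}$ never vanishes. By compactness, finitely many of these cover $\Z_S$. Split each neighborhood of the second kind into classes on which all the $B_\mu$ with $\mu\ge\mu_0$ are constant. On each such class, apply Proposition \ref{PropCircle} at the largest $\mu$ with $B_\mu\ne0$. This gives \eqref{EqWild} with $\lambda=4\sqrt\mu$.

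The growth on a tame class also follows from Proposition \ref{PropCircle}. When $k=\frac12$ the shadow is a cusp form, and its Petersson norm is its pairing with the principal parts \cite[Proposition 3.5]{BF}. A form with no poles is therefore holomorphic. By the theorem of Serre and Stark \cite{SS}, it is a linear combination of unary theta series.
\end{proof}

\section{Linear Forms in Logarithms}

The height of an algebraic number is the largest absolute value of a coefficient of its minimal polynomial over $\Z$. We use Baker's theorem in the following form.

\begin{proposition}\label{PropBaker}
Let $\beta\ne0$ be a real algebraic number, let $\alpha_1,\dots,\alpha_r$ be positive algebraic numbers, and let $e_1,\dots,e_r\in\Z$. Let $d$ be the degree of $\Q(i,\beta,\alpha_1,\dots,\alpha_r)$. Suppose that $A_j\ge4$ bounds the height of $\alpha_j$, and that $A\ge4$ bounds the height of $i\beta$ and all the $|e_j|$. Put $\Omega=\log4\cdot\prod_j\log A_j$. Then
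\[
\log\Big|\pi\beta-\sum_{j=1}^re_j\log\alpha_j\Big|>-\big(16(r+1)d\big)^{200(r+1)}\,\Omega\,\log\Omega\,\log(A\Omega).
\]
\end{proposition}

\begin{proof}
We have $\pi\beta=-i\beta\log(-1)$, so this is a linear form in $r+1$ logarithms with algebraic coefficients. It is nonzero, because $e^{\pi\beta}=(-1)^{-i\beta}$ is transcendental by the Gelfond--Schneider theorem. The bound now follows from \cite[Theorem 1]{Ba}.
\end{proof}

We say that $n$ is wild if it lies in a wild class. By \eqref{EqWild}, for large wild $n$ we have
\begin{equation}\label{EqLog}
\log|a(n)|=\pi\lambda(n)\sqrt n+\log\eta_n+O(e^{-\delta\sqrt n}),\qquad \eta_n=|B|\,n^{\frac{2k-3}4}.
\end{equation}
The algebraic numbers $\eta_n$ and $\lambda(n)\sqrt n$ have bounded degree and height $n^{O(1)}$.

\begin{corollary}\label{CorApprox}
Fix positive algebraic numbers $\alpha_1,\dots,\alpha_r$. Let $n$ be large and wild, let $X$ be a positive integer with $\log X\le n$, and let $e_0,\dots,e_r$ be integers of absolute value at most $n$. If
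\[
\Big|\frac{|a(n)|}{X^{e_0}\alpha_1^{e_1}\cdots\alpha_r^{e_r}}-1\Big|\le e^{-U},
\]
where $U=\infty$ is allowed, then $\min(U,\sqrt n)\ll\log(4X)(\log n)^3$.
\end{corollary}

\begin{proof}
We may assume $U\ge1$. By \eqref{EqLog},
\[
\pi\lambda(n)\sqrt n+\log\eta_n-e_0\log X-\sum_je_j\log\alpha_j\ll e^{-U}+e^{-\delta\sqrt n}.
\]
Apply Proposition \ref{PropBaker}, with $\Omega\ll\log(4X)\log n$ and $\log(A\Omega)\ll\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPrimes}]
By Proposition \ref{PropDichotomy}, the hypotheses imply that $n$ is wild once $C$ is large.

For (1), let $\ell_1,\dots,\ell_s$ be the primes dividing $a(n)$, and suppose that their product $R$ is at most $n^{1/401}$. Write $|a(n)|=\prod\ell_j^{e_j}$, so that $e_j\ll\sqrt n$. By \eqref{EqLog},
\[
\Lambda=\pi\lambda(n)\sqrt n+\log\eta_n-\sum_je_j\log\ell_j\ll e^{-\delta\sqrt n}.
\]
Since $s!\le R$, we have $s\ll\log n/\log\log n$ and $s\log s\le\log R+o(\log n)$. By concavity,
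\[
\sum_j\log\log(4\ell_j)\le s\log\Big(\log4+\frac{\log R}{s}\Big)=o(\log n).
\]
We apply Proposition \ref{PropBaker} with $r=s+1$, $d=O(1)$, $A=n^{O(1)}$, and $\Omega=n^{o(1)}$. It gives
\[
\sqrt n\ll-\log|\Lambda|\le R^{200}n^{o(1)}\le n^{\frac{200}{401}+o(1)},
\]
which is false for large $n$. Thus $R>n^{1/401}$. The bound for $P(a(n))$ follows from $R\le4^{P(a(n))}$.

For (2), let $m_1>\dots>m_J$ be the positions of the nonzero digits of $|a(n)|$. Put $L_j=m_1-m_j+1$ and $L_{J+1}=\infty$. Let $X_j$ be the integer formed by the leading $L_j$ digits. Then
\[
\Big|\frac{|a(n)|}{X_jb^{m_j}}-1\Big|\le b^{2-L_{j+1}}.
\]
By Corollary \ref{CorApprox}, there is a $Q\ll(\log n)^3$ with $Q\ge1$ such that $\min(L_{j+1},\sqrt n)\le QL_j$ for $1\le j\le J$. Since $L_1=1$, induction gives $\sqrt n\le Q^J$. Hence $J\ge(\frac16-o(1))\log n/\log\log n$.

For (3), suppose $|a(n)|=X^e$. Corollary \ref{CorApprox} gives $\sqrt n\ll\log X\,(\log n)^3$, while $e\log X\ll\sqrt n$.
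\end{proof}

For Theorem \ref{ThmCurves} we first compare powers of two coefficients. Primed symbols refer to the second function.

\begin{proposition}\label{PropCompare}
Let $a(n)$ and $a'(m)$ be the coefficients of integral mock theta functions of weight $\frac12$. Let $d,d'$ be positive integers, let $\alpha\in\Q^\times$, and let $\varepsilon>0$. Suppose that along an infinite sequence of pairs $(n,m)$, both $|a(n)|$ and $|a'(m)|$ tend to infinity and
\[
a(n)^{d'}/a'(m)^d=\alpha+O(|a'(m)|^{-\varepsilon}).
\]
Then $d=d'$, and $\lambda(n)^2n=\lambda'(m)^2m$ for all but finitely many of the pairs.
\end{proposition}

\begin{proof}
Eventually $n$ and $m$ are wild, and a comparison of sizes shows that $n\asymp m$. Put $\beta=d'\lambda(n)\sqrt n-d\lambda'(m)\sqrt m$. By \eqref{EqLog}, for some $\delta>0$ we have
\[
\pi\beta+d'\log\eta_n-d\log\eta'_m-\log|\alpha|\ll e^{-\delta\sqrt n}.
\]
If $\beta\ne0$, Proposition \ref{PropBaker} bounds the absolute value of the left side from below by $\exp(-O((\log n)^4))$. So $\beta=0$ for large $n$. It follows that $\eta_n^{d'}/(\eta'_m)^d$ tends to $|\alpha|$. In weight $\frac12$ we have $\eta_n\asymp\eta'_m\asymp n^{-1/2}$, and hence $d=d'$.
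\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCurves}]
Call the two functions $f$ and $f'$. The curve $\mathcal C$ has infinitely many integer points, so it is defined over $\Q$. Each horizontal or vertical line meets it in finitely many points, so both coordinates of our points tend to infinity in absolute value. After discarding finitely many points, we may assume that all of them are nonsingular and that their indices are large and wild. By Siegel's theorem \cite{Si}, the normalization of $\mathcal C$ has genus zero and at most two points at infinity.

Suppose there are two. Over some number field $L\subset\C$, the normalization then has coordinate ring $L[z,z^{-1}]$. Both $z$ and $z^{-1}$ are integral over $L[X,Y]$, so their values at integer points have bounded denominators. The values of $z$ therefore lie in finitely many cosets of the unit group of $L$. Pass to a subsequence, and replace $z$ by $z^{-1}$ if necessary. We may then assume that
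\[
z=z_0\varepsilon_1^{e_1}\cdots\varepsilon_r^{e_r},\qquad|z|\to\infty,\qquad a(n)=\alpha z^{j}\big(1+O(|z|^{-1})\big).
\]
Here $z_0,\alpha\in L^\times$, the units $\varepsilon_i$, and $j\ge1$ are fixed. Since $z$ is a fixed algebraic function of $X$, the logarithm of its height is $O(\log|a(n)|)$. Thus $e_i\ll\sqrt n$. Also $\log|z|\gg\sqrt n$. This contradicts Corollary \ref{CorApprox}, applied to the numbers $|\alpha z_0^j|$ and $|\varepsilon_i|$.

So there is exactly one point at infinity, and it is rational. Let $d$ and $d'$ be the orders of the poles of $X$ and $Y$ at this point. Near it we have $X^{d'}/Y^d=\alpha+O(|Y|^{-1/d'})$ with $\alpha\in\Q^\times$. Proposition \ref{PropCompare} shows that $d=d'$. It also shows that, with finitely many exceptions, $n/m$ lies in a finite set of rational numbers. Let $\gamma\in\Q^\times$ be the value of $X/Y$ at infinity.

Take a ratio $u/v$, in lowest terms, that occurs infinitely often, and write $n=uj$ and $m=vj$. The function
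\[
h(\tau)=f(v\tau)-\gamma f'(u\tau)
\]
is a rational multiple of an integral mock theta function of weight $\frac12$. Its coefficient at $uvj$ is $a(uj)-\gamma a'(vj)$. If $X-\gamma Y$ were not constant on $\mathcal C$, it would have a pole at infinity of order $d_1$, with $1\le d_1<d'$. But Proposition \ref{PropCompare}, applied to $h$ and $f'$, would give $d_1=d'$. Therefore $\mathcal C$ is a line $X=\gamma Y+\gamma_0$.

Now split the integers $j$ into residue classes, finely enough that Proposition \ref{PropDichotomy} applies to $h$ at $uvj$ and to $f$ at $uj$. Let $\mathcal P$ be a class that gives infinitely many of our points. The coefficient of $h$ equals $\gamma_0$ infinitely often on $uv\mathcal P$, so this class is tame for $h$. This proves (1) and (2).

The series in (2) is supported on finitely many square classes. For a large prime $p$, it therefore vanishes at every $j\in\mathcal P$ with $j\equiv p\pmod{p^2}$. Since $u\mathcal P$ is wild for $f$, the last assertion follows.
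\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMult}]
Put $N=n_1$ and suppose there is a relation. The vector of prime exponents of $a(n_1)$ then lies in the rational span of the vectors for the other $a(n_i)$. All entries of these vectors are $O(\sqrt N)$. For large $N$, Cramer's rule gives a relation
\[
\sum_{i=1}^se_i\log|a(n_i)|=0,\qquad e_i\in\Z,\quad e_1\ne0,\quad|e_i|\le N^s.
\]

Put $T_j=N^{(2s)^{-j}}$. One of the $s$ intervals $[T_{j+1},T_j)$ with $0\le j<s$ contains none of the $n_i$. Let $T$ be its right endpoint. Let $I$ be the set of $i$ such that $n_i$ is wild and $n_i\ge T$, so that $1\in I$. If $i\notin I$, then $n_i$ is tame or $n_i<T^{1/(2s)}$. In either case $\log|a(n_i)|\ll T^{1/(4s)}$.

Put $\beta=\sum_{i\in I}e_i\lambda(n_i)\sqrt{n_i}$. Square roots of positive rationals in distinct square classes are linearly independent over $\Q$. Our hypothesis and $e_1\ne0$ therefore give $\beta\ne0$. By \eqref{EqLog},
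\[
\pi\beta+\sum_{i\in I}e_i\log\eta_{n_i}+\sum_{i\notin I}e_i\log|a(n_i)|\ll N^se^{-\delta\sqrt T}.
\]
In Proposition \ref{PropBaker} we may take $d=O(1)$, $A=N^{O(1)}$, and $\Omega\ll T^{1/4}(\log N)^s$. We obtain $\sqrt T\ll T^{1/4}(\log N)^{s+2}$. Since $T$ is at least a fixed positive power of $N$, this bounds $N$.
\end{proof}

\section{Proof of Theorem \ref{ThmRank}}

Let $R2(\zeta;q)$ be the generating function of the $M_2$-rank, and write $(x;q)_\infty=\prod_{j\ge0}(1-xq^j)$. By \cite[Proposition 3.1]{JS} and its proof,
\begin{equation}\label{EqR2}
R2(\zeta;q)=(1-\zeta)\frac{(q^2;q^2)_\infty}{(q;q)_\infty(q^4;q^4)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{2n^2+n}}{1-\zeta q^{2n}}.
\end{equation}
Also $R2(\zeta;q)=R2(\zeta^{-1};q)$. Orthogonality of characters gives
\begin{equation}\label{EqD}
\mathcal D(q):=\sum_{n\ge0}D(n)q^n=\frac1c\sum_{a=1}^{c-1}\big(e(-ar/c)-e(-ar'/c)\big)R2\big(e(a/c);q\big).
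\end{equation}

By \cite[Theorem 2.1]{JS}, the series $q^{-1}R2(\zeta;q^8)$ is a mock theta function of weight $\frac12$ for every root of unity $\zeta\ne\pm1$. For $\zeta=-1$ it is, up to a change of variable, the second order mock theta function $\mu$, and the same conclusion holds \cite{HM,Zw}. In all cases the non-holomorphic part is supported on the exponents $-(4j+1)^2$. Hence $f(\tau)=q^{-1}\mathcal D(q^8)$ is an integral mock theta function.

Now suppose that $c\ge9$ and $r\not\equiv\pm r'\pmod c$. We locate the strongest singularity of $\mathcal D$. Let $q=\xi e^{-t}$, where $\xi$ is a root of unity of order $l$ and $t\to0^+$. By the transformation law of Dedekind's eta-function, the quotient of products in \eqref{EqR2} has size $t^{1/2}e^{A_l/t}$, where
\[
A_l=\frac{\pi^2}{6l^2}\Big(1+\frac{\gcd(4,l)^2}4-\frac{\gcd(2,l)^2}2\Big).
\]
Thus $A_1=\pi^2/8$, and $A_l\le\pi^2/32$ for $l\ge2$. The sum in \eqref{EqR2} is $O(t^{-3/2})$. Therefore
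\begin{equation}\label{EqMinor}
\mathcal D(\xi e^{-t})\ll_\xi t^{-1}e^{\pi^2/(32t)}\qquad(\xi\ne1).
\end{equation}

Next let $q=e^{-t}$ and $\zeta=e(\theta)$ with $0<\theta\le\frac12$. By Poisson summation, the sum in \eqref{EqR2} equals
\[
\frac{e^{-\pi i\theta}}2\sum_{n\in\Z}\frac{(-1)^ne^{-2tn^2}}{\sinh(tn-\pi i\theta)}
=\frac{e^{-\pi i\theta}}{2t}\sum_{j\text{ odd}}\int_{-\infty}^\infty\frac{e^{(-2z^2+\pi ijz)/t}}{\sinh(z-\pi i\theta)}\,dz.
\]
Fix a small $\varepsilon>0$, and move the $j$-th contour to the line $\operatorname{Im}z=\pi(\frac14-\varepsilon)\operatorname{sgn}j$. The shifted integrals contribute $O\big(t^{-1/2}e^{(2\pi^2\varepsilon^2-\pi^2/8)/t}\big)$ in total. A pole is crossed only when $j>0$ and $\theta<\frac14$. It lies at $z=\pi i\theta$, and the residue is $e^{(2\pi^2\theta^2-\pi^2j\theta)/t}$. The term $j=1$ dominates, and so
\[
\lim_{t\to0^+}t\log\big(1+|R2(e(\theta);e^{-t})|\big)=2\pi^2\max\big(0,\tfrac14-\theta\big)^2.
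\]
In \eqref{EqD} the terms $a=1$ and $a=c-1$ are therefore the largest. Their combined coefficient is $\frac2c\big(\cos\frac{2\pi r}c-\cos\frac{2\pi r'}c\big)$, which is nonzero. Hence
\begin{equation}\label{EqMajor}
\lim_{t\to0^+}t\log|\mathcal D(e^{-t})|=2\pi^2\big(\tfrac14-\tfrac1c\big)^2>\frac{\pi^2}{32},
\end{equation}
where the inequality uses $c\ge9$.

By \eqref{EqLocal}, the largest $\mu$ with $\rho(x,\mu)\ne0$ is determined by $\log|f(x+iy)|\sim2\pi\mu/y$ as $y\to0$. Here $t=16\pi y$. So \eqref{EqMinor} and \eqref{EqMajor} show that the largest exponent for $f$ is $\mu=\frac1{16}(\frac14-\frac1c)^2$, and that it occurs exactly when $8x\in\Z$. For such $x$ we have $f(\tau+x)=e(-x)f(\tau)$. It follows that
\[
B_\mu(8n-1)=8\rho(0,\mu)\ne0
\]
for every $n$. By Proposition \ref{PropCircle}, the whole class $-1$ modulo $8$ is wild, with $\lambda=\frac14-\frac1c$.

Part (1) now follows from Theorem \ref{ThmPrimes}. Part (3) follows from Theorem \ref{ThmMult}, applied to the largest index that occurs in a relation. For part (2), take a curve that is neither a horizontal nor a vertical line. By Theorem \ref{ThmCurves} it is a line. Since $\lambda$ is constant on the class, Proposition \ref{PropCompare} gives $n=m$ for all but finitely many of the points. The line is therefore the diagonal. \qed

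\end{document}
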